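\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PT}{\operatorname{PT}}
\newcommand{\El}{\operatorname{El}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\dist}{\operatorname{dist}}
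\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\id}{\mathrm{id}}

\title{Wavelet Transforms of Manifold Data\\ via Geodesic Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\makebox[\linewidth]{\rule{\textwidth}{1pt}}

\textbf{Abstract.} Non-redundant multiscale transforms of manifold-valued data have been confined to interpolating and midpoint-interpolating schemes, and general biorthogonal wavelets were not expected to have manifold analogues. We show that they do. Every finitely supported dyadic wavelet filter bank, in any number of variables, has an explicit intrinsic analogue that is local, non-redundant and exactly invertible, and that keeps all its vanishing moments. For regular wavelets, including those of Daubechies, we then establish the main theorems of wavelet analysis for maps of small mean oscillation into a closed manifold. Such maps may have jumps or noise. The transform is bi-Lipschitz from $L^2$ to $\ell^2$, uniformly in the number of levels, and its coefficients characterize Besov, Triebel--Lizorkin and Sobolev regularity. As an application, thresholding yields near-best sparse approximation.

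\noindent\makebox[\linewidth]{\rule{\textwidth}{1pt}}


\section{Introduction}

Directions, rotations and diffusion tensors are typical examples of data with values on a manifold. Following a proposal of Donoho, Ur Rahman et al.~\cite{Rahman} set out to give such data what wavelets give to real-valued signals. The aim is a fast, local and non-redundant representation, independent of coordinates, in which smoothness shows as coefficient decay and small coefficients can be discarded safely. The resulting theory is surveyed in~\cite{Wallner}.

The non-redundant transforms of this theory are built on interpolating or midpoint-interpolating subdivision, see also~\cite{Hermite,SW}. Grohs and Wallner~\cite{GW09} proved that interpolating transforms characterize H\"older smoothness. Reconstruction is known to be stable in the supremum norm when the details decay geometrically~\cite{GrohsStab,GW12}. However, interpolating transforms rest on point values, so they are not stable in $L^2$ even for real-valued data. The standard wavelets of signal processing, those of Daubechies~\cite{Daubechies} and of Cohen, Daubechies and Feauveau~\cite{CDF}, lie outside the theory apart from special cases.

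Whether general biorthogonal wavelets can be defined on manifolds is the \emph{definability problem} of Grohs and Wallner~\cite{GW12}. They found a rank condition that is necessary for perfect reconstruction, and argued that filters adapted by geometric averaging cannot be expected to satisfy it. Mattar and Sharon~\cite{MS,MS2} approached non-interpolating schemes through the even-inverse decimation of Dyn and Zhuang~\cite{DZ}. After truncation and adaptation to the manifold, the details that ought to vanish are only small, so their transform is either redundant or inexact. The analysis in~\cite{MS} gives a first-order decay bound and supremum-norm stability, with constants that may grow with the number of levels.

In this paper, we solve the definability problem affirmatively for all finitely supported dyadic filter banks (Theorem~\ref{thm:bank}). We do not adapt the filters one by one, and so the obstruction of~\cite{GW12} does not arise. Instead, we factor the whole filter bank into steps that remain exactly invertible in the presence of curvature. The key step is the geodesic flow. One further step, which is invisible in flat space, restores all the vanishing moments.

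We then show that the new transform has the analytic properties of a wavelet basis. Maps of small mean oscillation correspond to pyramids of small Carleson norm (Theorems~\ref{thm:synthesis} and~\ref{thm:analysis}). The $L^2$ distance between two such maps is equivalent to the $\ell^2$ distance between their coefficients, and Parseval's identity holds approximately for orthonormal filters (Theorem~\ref{thm:stability}). No decay rate is assumed, and no constant depends on the number of levels. The coefficients characterize Besov and Triebel--Lizorkin regularity up to the smoothness of the linear wavelet (Theorem~\ref{thm:transfer}). This includes spaces on and below the Sobolev embedding line, where point values are not defined. We end with an application to compression, which covers manifold-valued images of bounded variation with small jumps.

Several of our tools are borrowed. The lifting factorization is due to Daubechies and Sweldens~\cite{DS}, and in several variables it follows from a theorem of Suslin~\cite{Suslin}, see also~\cite{Park}. That nonlinear lifting steps in a vector space stay invertible was exploited in~\cite{CDSY}. Comparison with a linear scheme by proximity goes back to Wallner and Dyn~\cite{WD}, with higher-order versions in~\cite{DXY,GrohsProx,XY}. The control of a quadratic nonlinearity by a Carleson measure comes from the work of Koch and Tataru~\cite{KT} and Wang~\cite{Wang} on parabolic equations.


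\section{Preliminaries}

Throughout, $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The constant $C$ may depend on the transform, on the manifold and, in Section~\ref{sec:decay}, on the sequence space. It never depends on the data or on any level.

\subsection{Linear filter banks}

Fix $n\ge1$ and put $\nu=2^n-1$. A \emph{linear filter bank} maps a sequence $c$ on $\Z^n$ to a coarse sequence and $\nu$ detail sequences,
\[
(Dc)_k=\sum_i\gamma_ic_{2k+i},\qquad (Qc)^j_k=\sum_i\gamma^j_ic_{2k+i},\quad j=1,\dots,\nu .
\]
We require $(D,Q)$ to be a bijection with inverse $(c,d)\mapsto Sc+Rd$, where
\[
(Sc)_k=\sum_i\alpha_{k-2i}c_i,\qquad (Rd)_k=\sum_{j=1}^\nu\sum_i\alpha^j_{k-2i}d^j_i .
\]
All masks are real and finitely supported, and $\sum_i\gamma_i=1$. We assume that the bank has $N\ge1$ \emph{vanishing moments}. This means that $Q$ annihilates the space $\mathcal P_N$ of polynomial sequences of total degree less than $N$.

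For a polynomial $\pi$, the sequence $D\pi$ is $\pi(2\,\cdot)$ plus terms of lower degree. Hence $D$ is an automorphism of $\mathcal P_N$. Since $SD=\id-RQ$, its inverse there is $S$, and so
\begin{equation}\label{eq:Spoly}
S\pi=\pi(\cdot/2)+\text{terms of lower degree},\qquad \pi\in\mathcal P_N .
\end{equation}

\subsection{The linear wavelet transform}

We work on the torus $\T^n=\R^n/\Z^n$. A sequence \emph{of level} $\ell\ge0$ is a $2^\ell\Z^n$-periodic sequence $x$. We identify it with the step function that equals $x_i$ on the dyadic cube $2^{-\ell}(i+[0,1)^n)$. Norms $\|x\|_p$ are taken in $L^p(\T^n)$, and inequalities between sequences of different levels are inequalities between step functions. We write $\E_\ell$ for averaging over the dyadic cubes of level $\ell$, and $\Max$ for the Hardy--Littlewood maximal operator.

For a multi-index $\beta$, let $\Delta^\beta$ be the forward difference. We put
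\[
|\Delta^kx|=\max_{|\beta|=k}|\Delta^\beta x|,\qquad |\Delta x|=|\Delta^1x|,\qquad x^*_i=\sum_{|i'-i|\le L}|x_{i'}| .
\]
The star is always taken at the level of the sequence to which it is applied. Like $C$, the aperture $L$ is a constant that may grow from one formula to the next.

\begin{defin}\label{def:regular}
Let $0<r<N$ be a non-integer. The filter bank is \emph{$r$-regular} if there are compactly supported $\varphi\in C^r(\R^n)$ and $\widetilde\varphi\in L^\infty(\R^n)$ with the following properties. The operators
\[
I_\ell x=\sum_ix_i\,\varphi(2^\ell\cdot-i),\qquad (A_\ell g)_i=2^{n\ell}\int_{\R^n} g(t)\,\widetilde\varphi(2^\ell t-i)\,dt
\]
preserve constants and satisfy $I_\ell=I_{\ell+1}S$, $A_\ell=DA_{\ell+1}$ and $A_\ell I_\ell=\id$. Moreover, the wavelets form a Riesz basis. That is, for each $\ell_0\ge0$ the series
\begin{equation}\label{eq:series}
g=I_{\ell_0}b+\sum_{\ell\ge\ell_0}I_{\ell+1}Rw^{(\ell)}
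\end{equation}
represent all of $L^2(\T^n)$, and
\begin{equation}\label{eq:Riesz}
\|g\|_2^2\asymp\|b\|_2^2+\sum_{\ell\ge\ell_0}\|w^{(\ell)}\|_2^2 .
\end{equation}
The bank is \emph{orthonormal} if~\eqref{eq:Riesz} is an equality.
\end{defin}

The coefficients in~\eqref{eq:series} are $b=A_{\ell_0}g$ and $w^{(\ell)}=QA_{\ell+1}g$. The definition covers the Daubechies wavelets with $N\ge2$, the $9/7$ pair, the B-spline masks of degree at least one with sufficiently long duals, and their tensor products. In these families $r$ can be arbitrarily large~\cite{CDF,Daubechies}. We shall often use the elementary bounds
\begin{equation}\label{eq:elementary}
|I_\ell x|\lesssim x^*,\qquad |I_\ell x-x|\lesssim|\Delta x|^*,\qquad |A_\ell g|\lesssim(\E_\ell|g|)^* .
\end{equation}
Except in Section~\ref{sec:construction}, the bank is assumed to be $r$-regular, and we put $\lambda=2^{-\min(r,1)}<1$.

\begin{lemma}\label{lem:differences}
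If $x$ has level $i\le\ell$ and $1\le k\le N$, then
$|\Delta^kS^{\ell-i}x|\lesssim2^{-(\ell-i)\min(k,r)}|\Delta^kx|^*$.
\end{lemma}
\begin{proof}
We have $S^{\ell-i}=A_\ell I_i$, and $A_\ell$ commutes with translations by $2^{-\ell}\Z^n$. The differences of $\varphi$ of order $k$ and step $h$ are $O(h^{\min(k,r)})$. This gives the estimate with $x^*$ in place of $|\Delta^kx|^*$, also for non-periodic $x$. By~\eqref{eq:Spoly}, subtracting from $x$ a polynomial of degree less than $k$ does not change the left-hand side. By Newton's formula, on the finitely many relevant indices $x$ differs from such a polynomial by $O(|\Delta^kx|^*)$.
\end{proof}

\subsection{Mean oscillation and Carleson norms}

Fix a \emph{base level} $\ell_0$. For a function $g$, and for a family $x=(x^{(\ell)})_{\ell\ge\ell_0}$ with $x^{(\ell)}$ of level $\ell$, define
\[
\|g\|_\osc^2=\sup_\Lambda\frac1{|\Lambda|}\int_\Lambda|g-g_\Lambda|^2,\qquad
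\|x\|_\Car^2=\sup_{j\ge\ell_0}\Big\|\E_j\sum_{\ell\ge j}|x^{(\ell)}|^2\Big\|_\infty .
\]
Here $\Lambda$ runs over all cubes of side at most $2^{-\ell_0}$, and $g_\Lambda$ is the mean of $g$ on $\Lambda$. Clearly $\|x^{(\ell)}\|_\infty\le\|x\|_\Car$ and $\|x^*\|_\Car\lesssim\|x\|_\Car$. A function is in VMO if $\|g\|_\osc\to0$ as $\ell_0\to\infty$. This holds for continuous functions and for the Sobolev spaces $W^{s,p}$ with $sp\ge n$, see~\cite{BN}. The next two lemmas are classical in substance, see~\cite{Meyer}.

\begin{lemma}\label{lem:BMO}
For $g$ as in~\eqref{eq:series}, $\|g\|_\osc\asymp\|\Delta b\|_\infty+\|w\|_\Car$. Also, $|A_\ell g-\E_\ell g|+|\Delta \E_\ell g|\lesssim\|g\|_\osc$ for $\ell\ge\ell_0$.
\end{lemma}
\begin{proof}
A chain of overlapping cubes shows that the mean oscillation on cubes of side at most $L2^{-\ell_0}$ is $O(\|g\|_\osc)$. This gives the last assertion and the bound on $\Delta b$. Let $\Lambda$ be a dyadic cube, and let $\Lambda'$ be a sufficiently large fixed multiple of it. The coefficients $w$ attached to subcubes of $\Lambda$ are those of $(g-g_{\Lambda'})1_{\Lambda'}$, so~\eqref{eq:Riesz} gives $\|w\|_\Car\lesssim\|g\|_\osc$.

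Conversely, let $\Lambda$ have side in $(2^{-j-1},2^{-j}]$. Apply~\eqref{eq:Riesz} to the wavelets of level at least $j$ whose supports meet $\Lambda$. Their sum has norm $O(|\Lambda|^{1/2}\|w\|_\Car)$. A term of~\eqref{eq:series} with $\ell<j$ oscillates on $\Lambda$ by $O(\lambda^{j-\ell}\|w\|_\Car)$, and $I_{\ell_0}b$ oscillates by $O(\|\Delta b\|_\infty)$.
\end{proof}

\begin{lemma}\label{lem:Carleson}
Let $x$ and $y$ be nonnegative families with $\|x\|_\Car\le\delta$.
\begin{enumerate}
\item[(a)] $\sum_\ell\|x^{(\ell)}y^{(\ell)}\|_2^2\le\delta^2\|\sup_\ell y^{(\ell)}\|_2^2$.
\item[(b)] $\|\sum_\ell x^{(\ell)}y^{(\ell)}\|_2^2\le4\delta^2\sum_\ell\|y^{(\ell)}\|_2^2$.
\item[(c)] If $e^{(\ell)}$ has level $\ell+1$ and $|e^{(\ell)}|\le(x^{(\ell)})^2$, then $E=\sum_\ell I_{\ell+1}e^{(\ell)}$ converges in $L^2$, and $\|E\|_\osc+\|A_{\ell_0}E\|_\infty\lesssim\delta^2$.
\end{enumerate}
\end{lemma}
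\begin{proof}
Regard $x$ and $y$ as functions of dyadic cubes. Group the cubes on which $y^2>t$ under the maximal ones. The sum of $|\Lambda|x(\Lambda)^2$ over all these cubes is then at most $\delta^2|\{\sup_\ell(y^{(\ell)})^2>t\}|$. Integration in $t$ gives~(a).

For $g\ge0$ we have $\int g\sum_\ell x^{(\ell)}y^{(\ell)}=\sum_\ell\int y^{(\ell)}x^{(\ell)}\E_\ell g$. So (b) follows from the Cauchy--Schwarz inequality, (a), and Doob's inequality $\|\sup_\ell\E_\ell g\|_2\le2\|g\|_2$.

In (c), $|I_{\ell+1}e^{(\ell)}|\lesssim(x^{(\ell)*})^2$. This gives convergence by (b), and the bound on $A_{\ell_0}E$ by~\eqref{eq:elementary}. Let $\Lambda$ have side in $(2^{-j-1},2^{-j}]$. Apply (b) to $x^*$ and to the restriction of $x^*$ to the levels $\ell\ge j$ and the cubes of level $j$ that meet $\Lambda$. It shows that these levels contribute $O(\delta^2|\Lambda|^{1/2})$ in $L^2(\Lambda)$. A term with $\ell<j$ oscillates on $\Lambda$ by $O(\delta^2\lambda^{j-\ell})$.
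\end{proof}

\subsection{Riemannian operations}

Let $\M$ be a smooth connected Riemannian manifold with distance $\rho$. As in~\cite{GW09,MS}, we write $p\oplus v=\exp_p(v)$ and $q\ominus p=\log_p(q)$, and $\Delta_\M(c)$ is the supremum of the distances between neighboring entries of $c$. Parallel transport along a shortest geodesic is denoted by $\PT_{p\to q}$.

For the analysis only, we fix an isometric embedding $\M\subset\R^m$, with nearest-point projection $\Pi$. Points and tangent vectors then lie in $\R^m$. Uniformly on compact sets, for nearby $p,q$ and small $v$,
\begin{equation}\label{eq:ops}
p\oplus v=p+v+O(|v|^2),\qquad q\ominus p=q-p+O(|q-p|^2),\qquad \PT_{p\to q}v=v+O(\rho(p,q)|v|).
\end{equation}
If $\M$ is closed, that is, compact without boundary, then the last estimate holds for all $p,q,v$. In that case also $\rho(p,q)=|p-q|(1+O(|p-q|))$, and in particular $\rho(p,q)\asymp|p-q|$.


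\section{Non-redundant transform for manifold-valued data}\label{sec:construction}

A \emph{state} is a pair $(c,d)$, where $c$ is an $\M$-valued sequence and $d_k=(d^1_k,\dots,d^\nu_k)\in(T_{c_k}\M)^\nu$. We measure it by the sequence $\omega=|\Delta c|+|d|$. A state of level $\ell$ has exactly as many degrees of freedom as an $\M$-valued sequence of level $\ell+1$.

\subsection{Geodesic lifting steps}

Let $\epsilon_1,\dots,\epsilon_\nu$ be the nonzero elements of $\{0,1\}^n$. \emph{Splitting} maps a sequence $c$ to the state with points $c_{2k}$ and vectors $c_{2k+\epsilon_j}\ominus c_{2k}$. It is inverted with $\oplus$.

In linear lifting, splitting is followed by prediction and update steps. An update adds to $c_k$ a combination of the neighboring details $d_{k+i}$. On a manifold, these vectors must be transported from the points $c_{k+i}$, which the same step is moving. Undoing the step at one index therefore requires the old points at its neighbors, and there is no evident local inverse. We avoid this by allowing only the following steps, each performed at all indices $k$ simultaneously. Here $t\in\R$, $i\in\Z^n$ and $1\le j\le\nu$.
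\begin{enumerate}
\item[(L1)] \emph{Mixing:} $d_k\leftarrow Ud_k$, where $U\in GL_\nu(\R)$.
\item[(L2)] \emph{Shifts:} either $d^j_k\leftarrow\PT_{c_{k+i}\to c_k}d^j_{k+i}$, or $(c_k,d_k)\leftarrow(c_{k+i},d_{k+i})$.
\item[(L3)] \emph{Prediction:} $d^j_k\leftarrow d^j_k+t\,(c_{k+i}\ominus c_k)$.
\item[(L4)] \emph{Geodesic flow:} $c_k\leftarrow c_k\oplus t\,d^j_k$, and all $\nu$ vectors of $d_k$ are parallel transported along this geodesic.
\end{enumerate}
Each step is inverted exactly by a step of the same kind, with $U^{-1}$, $-i$, $-t$ and $-t$, respectively. In (L4) the reason is that the transported $d^j_k$ is the velocity of the geodesic at its end point.

In Euclidean space the steps are matrices over the ring $\mathcal R=\R[z_1^{\pm1},\dots,z_n^{\pm1}]$, where $z^i$ is the shift by $i$. They act on the column $(c,d^1,\dots,d^\nu)$, whose positions we number $0,\dots,\nu$. Write $\El_{ab}(\theta)=\mathrm{Id}+\theta\,\mathbf e_a\mathbf e_b^T$ for $a\ne b$. Then (L2) generates the diagonal matrices of monomials $z^i$, (L3) is $\El_{j0}(t(z^i-1))$, and (L4) is $\El_{0j}(t)$.

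We use the following fact: \emph{every matrix in $SL_{2^n}(\mathcal R)$ is a product of matrices $\El_{ab}(\theta)$ with $\theta\in\mathcal R$.} For $n=1$ this is the Euclidean algorithm~\cite{DS}. For $n\ge2$ it is Suslin's theorem~\cite{Suslin}, which holds for matrices of size at least three over a Laurent polynomial ring over a field.

\begin{lemma}\label{lem:factor}
The Euclidean steps (L1)--(L4) generate every $X\in GL_{\nu+1}(\mathcal R)$ with $X(\mathbf 1)\mathbf e_0=\mathbf e_0$, where $\mathbf 1=(1,\dots,1)$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the group generated by the steps, and let $\mathcal J=\{\theta\in\mathcal R:\theta(\mathbf 1)=0\}$. By (L1) and (L4), $\mathcal H$ contains all invertible constant matrices that fix $\mathbf e_0$. Conjugating by diagonal matrices of monomials and multiplying, we get $\El_{ab}(\theta)\in\mathcal H$ for $b\ne0$ and all $\theta$. By (L3), $\El_{a0}(\theta)\in\mathcal H$ for $\theta\in\mathcal J$, since the elements $z^i-1$ span $\mathcal J$.

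Next, $\mathcal H$ contains $\mathrm{Id}+\theta uv^T$ whenever $\theta\in\mathcal J$ and $u,v\in\R^{\nu+1}$ satisfy $v^Tu=0$. Indeed, after conjugation by a constant matrix that fixes $\mathbf e_0$, and after rescaling $v$, we may assume that $u=\mathbf e_a$ with $a\in\{0,1\}$. The matrix is then $\prod_{b\ne a}\El_{ab}(\theta v_b)$.

Now let $X$ be given. Multiplying by $X(\mathbf 1)^{-1}\in\mathcal H$, we may assume that $X(\mathbf 1)=\mathrm{Id}$. Then $\det X$ is a unit of $\mathcal R$ with value $1$ at $\mathbf 1$, hence a monomial $z^i$. By (L2) we may assume that $\det X=1$. Write $X$ as a product of elementary matrices, and split each factor as
\[
\El_{ab}(\theta)=\El_{ab}(\theta-\theta(\mathbf 1))\,\El_{ab}(\theta(\mathbf 1)).
\]
Move all the constant factors to the right, where their product is $X(\mathbf 1)=\mathrm{Id}$. The remaining factors are constant conjugates of matrices $\El_{ab}(\theta)$ with $\theta\in\mathcal J$. They have the form $\mathrm{Id}+\theta uv^T$ treated above.
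\end{proof}

Write $(D,Q)$ as Euclidean splitting followed by a matrix $X\in GL_{\nu+1}(\mathcal R)$. Since $D1=1$ and $Q1=0$, Lemma~\ref{lem:factor} applies to $X$. We fix a factorization and perform the same splitting and the same steps on $\M$. This defines an exactly invertible map
\[
\cW_0c=(\cY c,\cZ_0c)
\]
from sequences to states.

\begin{example}
(The four-tap Daubechies wavelet.) Let $n=1$ and $\gamma=\frac18[1+\sqrt3,\,3+\sqrt3,\,3-\sqrt3,\,1-\sqrt3]$. After splitting, apply the geodesic flow with $t=(3-\sqrt3)/2$. Next, set
\[
d_k\leftarrow\tfrac14\big((c_{k+1}\ominus c_k)-2\PT_{c_{k+1}\to c_k}d_{k+1}\big),
\]
which combines (L1)--(L3). Finally, apply the geodesic flow with $t=2-\sqrt3$. In Euclidean space the result is the bank with low-pass mask $\gamma$ and high-pass mask $[\gamma_3,-\gamma_2,\gamma_1,-\gamma_0]$.
\end{example}

\subsection{Restoring the vanishing moments}

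For a smooth map $F$ into $\M$, let $F(h\cdot)$ denote the sequence of samples $(F(hk))_k$. The estimates~\eqref{eq:ops} guarantee only $\cZ_0F(h\cdot)=O(h^{\min(N,2)})$. To reach order $N$, we predict from the coarse points the detail that smooth data would have, and subtract it.

The set $\Sigma=\{i\in\mathbb N_0^n:i_1+\dots+i_n<N\}$ is unisolvent for $\mathcal P_N$. Hence the map $\pi\mapsto(D\pi)|_\Sigma$ on $\mathcal P_N$ has an inverse $\mathcal L$. For $p\in\M$ and a $T_p\M$-valued polynomial $\pi\in\mathcal P_N$, put
\[
\Phi_p(\pi)=\mathcal L\big((\cY(p\oplus\pi)_i\ominus p)_{i\in\Sigma}\big).
\]
Only finitely many entries of $p\oplus\pi$ enter this formula. Given a coarse sequence $c$ and an index $k$, let $p=c_k$, and set
\begin{equation}\label{eq:iteration}
v=\mathcal L\big((c_{k+i}\ominus p)_{i\in\Sigma}\big),\qquad\pi_0=0,\qquad\pi_{j+1}=\pi_j+v-\Phi_p(\pi_j).
\end{equation}
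The \emph{correction} is
\[
(\mathcal Cc)_k=\PT_{\cY(p\oplus\pi_N)_0\to p}\,\cZ_0(p\oplus\pi_N)_0\in(T_p\M)^\nu .
\]
We define the analysis map $\cW$ and the synthesis map $\cV$ by
\begin{equation}\label{eq:transform}
\cW=(\cY,\cZ),\qquad\cZ=\cZ_0-\mathcal C\circ\cY,\qquad\cV(c,d)=\cW_0^{-1}(c,\,d+\mathcal Cc).
\end{equation}

\begin{theorem}\label{thm:bank}
Let $(D,Q)$ be any linear filter bank with $N\ge1$ vanishing moments. If $\M$ is a Cartan--Hadamard manifold, the following statements hold for all sequences and states. If $\M$ is closed, they hold when $\Delta_\M(c)$ and $\|d\|_\infty$ are below a positive constant.
\begin{enumerate}
\item[(i)] $\cV\cW c=c$ and $\cW\cV(c,d)=(c,d)$.
\item[(ii)] Each output entry of $\cW$ or $\cV$ is a smooth function of boundedly many neighboring input entries, computed by a fixed finite list of operations $\oplus$, $\ominus$, parallel transports and linear combinations. Both maps commute with isometries. A shift of the sequence by $2k$ corresponds to a shift of the state by $k$.
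\item[(iii)] In Euclidean space, $\cW=(D,Q)$. If $\M$ is closed, then
\begin{equation}\label{eq:proximity}
|\cY c-Dc|+|\cZ c-Qc|\lesssim(|\Delta c|^*)^2,\qquad|\cV(c,d)-Sc-Rd|\lesssim(\omega^*)^2 .
\end{equation}
\item[(iv)] For every smooth map $F$ into $\M$ and every $k$, $(\cZ F(h\cdot))_k=O(h^N)$ as $h\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
On a Cartan--Hadamard manifold all the operations are globally defined and smooth. On a closed manifold they are so near constant data, which they preserve. Thus (i) and (ii) follow from the construction.

In Euclidean space $(\mathcal Cc)_k=(Q\pi_N)_0=0$, so $\cW=\cW_0=(D,Q)$. In general, by~\eqref{eq:ops}, splitting, the steps and their inverses agree with their Euclidean counterparts up to quadratic errors. Hence~\eqref{eq:proximity} holds for $\cW_0$ and its inverse, uniformly on compact sets. In particular, $\Phi_p(\pi)=\pi+O(|\pi|^2)$. In~\eqref{eq:iteration} we therefore have $|\pi_N|\lesssim|\Delta c|^*$, and $\cZ_0(p\oplus\pi_N)_0=(Q\pi_N)_0+O(|\pi_N|^2)$. It follows that $|\mathcal Cc|\lesssim(|\Delta c|^*)^2$, which proves (iii).

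For (iv) we may take $k=0$, since the constants below are uniform under small translations of $F$. Run~\eqref{eq:iteration} for $c=\cY F(h\cdot)$, so that $p=F(0)+O(h)$. Let $\widehat\pi$ be the Taylor polynomial of degree $N-1$ of $t\mapsto F(ht)\ominus p$ at $t=0$. Then $\widehat\pi=O(h)$, and $p\oplus\widehat\pi=F(h\cdot)+O(h^N)$ on every fixed finite set of indices. Consequently $\Phi_p(\widehat\pi)=v+O(h^N)$, and
\[
\pi_{j+1}-\widehat\pi=(\id-\Phi_p)(\pi_j)-(\id-\Phi_p)(\widehat\pi)+O(h^N).
\]
On balls of radius $O(h)$ about $0$, the map $\id-\Phi_p$ has Lipschitz constant $O(h)$. By induction, $\pi_j-\widehat\pi=O(h^{\min(j+1,N)})$. Hence $p\oplus\pi_N=F(h\cdot)+O(h^N)$ on the relevant indices. The transport in $(\mathcal Cc)_0$ is thus over a distance $O(h^N)$, and $(\mathcal Cc)_0=(\cZ_0F(h\cdot))_0+O(h^N)$.
\end{proof}

The map $\cT=\cV(\cdot,0)$ is a manifold-valued analogue of the subdivision operator $S$. By (i), the local decimation $\cY$ is an exact left inverse of $\cT$. In general, $\cT$ depends on the factorization and is not the Riemannian center of mass scheme.


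\section{Pyramids and reconstruction stability}\label{sec:stability}

From now on, $\M$ is closed and the bank is $r$-regular. We first record how the error
\[
e=\cV(c,d)-Sc-Rd
\]
depends on the state. The two states in the next lemma need not be close to each other.

\begin{lemma}\label{lem:error}
There is $\varepsilon_0>0$ such that Theorem~\ref{thm:bank} applies to all states with $\omega\le\varepsilon_0$, and any two such states satisfy
\[
|e-\widetilde e|\lesssim\Omega\,(|\Delta u|+|v|)^*+\Omega^2u^*,
\]
where $u=c-\widetilde c$, $v=d-\widetilde d$ and $\Omega=(\omega+\widetilde\omega)^*$.
\end{lemma}
\begin{proof}
An entry of $e$ is a smooth function of finitely many pairs $(c_i,d_i)$. Extend it to nearby Euclidean data by first replacing $c_i$ with $\Pi c_i$ and $d_i$ with its orthogonal projection to the tangent space there. Use the linear coordinates $(x,\xi)$, where $x$ is one of the $c_i$ and $\xi=(c_i-x,d_i)_i$. Multiply by a cutoff function that equals $1$ near $\M\times\{0\}$. The result is smooth and compactly supported, and it is $O(|\xi|^2)$ by~\eqref{eq:proximity}. Hence its $\xi$-derivative is $O(|\xi|)$ and its $x$-derivative is $O(|\xi|^2)$. Now apply the mean value theorem.
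\end{proof}

\begin{defin}
A \emph{pyramid} $P$ with base $\ell_0$ is a family of states $(c^{(\ell)},d^{(\ell)})$ of level $\ell\ge\ell_0$ with $\omega^{(\ell)}\le\varepsilon_0$ and
\[
c^{(\ell+1)}=\cV(c^{(\ell)},d^{(\ell)}).
\]
Its \emph{size} is $\size(P)=\Delta_\M(c^{(\ell_0)})+\|d\|_\Car$.
\end{defin}

A pyramid is determined by $c^{(\ell_0)}$ and its details, and it satisfies $(c^{(\ell)},d^{(\ell)})=\cW c^{(\ell+1)}$. Transforms with finitely many levels correspond to $d^{(\ell)}=0$ for $\ell\ge J$.

\subsection{Convergence of the inverse transform}

\begin{theorem}\label{thm:synthesis}
There is $\delta_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] Let $\Delta_\M(c^{(\ell_0)})+\|x\|_\Car\le\delta_0$. Then every successive choice of details with $|d^{(\ell)}|\le x^{(\ell)}$ produces a pyramid.
\item[(ii)] If $\size(P)\le\delta_0$, then $c^{(\ell)}$ converges in $L^2$ to a map $f\colon\T^n\to\M$, called the limit of $P$, and
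\begin{equation}\label{eq:size}
\|\omega\|_\Car\lesssim\size(P)\asymp\|f\|_\osc .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\delta=\Delta_\M(c^{(\ell_0)})+\|x\|_\Car$, where $x=|d|$ in case (ii). As long as the synthesis is defined,
\begin{equation}\label{eq:Duhamel}
c^{(\ell)}=S^{\ell-\ell_0}c^{(\ell_0)}+\sum_{\ell_0\le i<\ell}S^{\ell-1-i}\big(Rd^{(i)}+e^{(i)}\big).
\end{equation}
Lemma~\ref{lem:differences} and~\eqref{eq:proximity} give
\begin{equation}\label{eq:omega}
\omega^{(\ell)}\lesssim\lambda^{\ell-\ell_0}|\Delta c^{(\ell_0)}|^*+\sum_{i\le\ell}\lambda^{\ell-i}x^{(i)*}+\sum_{i<\ell}\lambda^{\ell-i}(\omega^{(i)*})^2 .
\end{equation}
Thus $\|\omega^{(\ell)}\|_\infty\le C\delta+C\max_{i<\ell}\|\omega^{(i)}\|_\infty^2$. For small $\delta_0$, induction gives $\|\omega^{(\ell)}\|_\infty\le2C\delta\le\varepsilon_0$. This proves (i).

The operator $y\mapsto(\sum_{i\le\ell}\lambda^{\ell-i}y^{(i)*})_\ell$ is bounded in the Carleson norm. Indeed, on a cube of level $j$, we estimate the terms with $i<j$ by their supremum norms, and the others by Young's inequality in $\ell$. So~\eqref{eq:omega} gives $\|\omega\|_\Car\lesssim\delta+\delta\|\omega\|_\Car$ for each truncation of $\omega$ to finitely many levels. Therefore $\|\omega\|_\Car\lesssim\delta$.

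Apply $I_\ell$ to~\eqref{eq:Duhamel}. By~\eqref{eq:Riesz} and Lemma~\ref{lem:Carleson}(c), $I_\ell c^{(\ell)}$ converges in $L^2$ to
\begin{equation}\label{eq:split}
f=g+E,\qquad g=I_{\ell_0}c^{(\ell_0)}+\sum_{\ell\ge\ell_0}I_{\ell+1}Rd^{(\ell)},\qquad E=\sum_{\ell\ge\ell_0}I_{\ell+1}e^{(\ell)} .
\end{equation}
Since $\|I_\ell c^{(\ell)}-c^{(\ell)}\|_2\lesssim\|\omega^{(\ell)}\|_2\to0$, also $c^{(\ell)}\to f$, and $f$ takes values in $\M$. Finally, $\|g\|_\osc\asymp\size(P)$ by Lemma~\ref{lem:BMO}, while $\|E\|_\osc\lesssim\size(P)^2$. This gives~\eqref{eq:size} for small $\delta_0$.
\end{proof}

By~\eqref{eq:size}, deleting the lowest levels of $P$ leaves a pyramid with the same limit and of size $O(\size(P))$.

\subsection{Two-sided stability}

The details of two pyramids lie in different tangent spaces. As in~\cite{MS}, we compare them by parallel transport, along any choice of shortest geodesics:
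\[
\dist(P,\widetilde P)^2=\big\|\rho(c^{(\ell_0)},\widetilde c^{(\ell_0)})\big\|_2^2+\sum_{\ell\ge\ell_0}\big\|\PT_{c^{(\ell)}\to\widetilde c^{(\ell)}}d^{(\ell)}-\widetilde d^{(\ell)}\big\|_2^2 .
\]

\begin{theorem}\label{thm:stability}
If $\delta_0$ is small enough, then any two pyramids with base $\ell_0$, sizes at most $\delta\le\delta_0$ and limits $f,\widetilde f$ satisfy
\begin{equation}\label{eq:stability}
\|\rho(f,\widetilde f)\|_2\asymp\dist(P,\widetilde P).
\end{equation}
If the bank is orthonormal and $\rho(f,\widetilde f)\le\delta$ almost everywhere, then $\|\rho(f,\widetilde f)\|_2=(1+O(\delta))\dist(P,\widetilde P)$.
\end{theorem}
\begin{proof}
At each level put $u=c-\widetilde c$, $v=d-\widetilde d$ and $z=e-\widetilde e$, and let
\[
V^2=\|u^{(\ell_0)}\|_2^2+\sum_\ell\|v^{(\ell)}\|_2^2,\qquad Z=\Big\|\sum_\ell z^{(\ell)*}\Big\|_2 .
\]
The aperture in $Z$ is taken large enough for~\eqref{eq:elementary} and Lemma~\ref{lem:differences}. Both quantities are finite, the second by Lemma~\ref{lem:Carleson}(b). In the notation of~\eqref{eq:split}, we have $\|g-\widetilde g\|_2\asymp V$ and $\|E-\widetilde E\|_2\lesssim Z$. We claim that $Z\lesssim\delta V$.

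For $i\ge\ell$ we have $A_\ell I_{i+1}R=D^{i-\ell}DR=0$. So~\eqref{eq:Duhamel} gives
\[
u^{(\ell)}=A_\ell\Big(g-\widetilde g+\sum_{i<\ell}I_{i+1}z^{(i)}\Big).
\]
Hence $u^{(\ell)*}\lesssim\Max(|g-\widetilde g|+\sum_iz^{(i)*})$, for any fixed aperture on the left. The maximal theorem yields
\begin{equation}\label{eq:maximal}
\big\|\sup_\ell u^{(\ell)*}\big\|_2\lesssim V+Z .
\end{equation}
Next, \eqref{eq:Duhamel} and Lemma~\ref{lem:differences} give
\[
|\Delta u^{(\ell)}|\lesssim\lambda^{\ell-\ell_0}u^{(\ell_0)*}+\sum_{i<\ell}\lambda^{\ell-i}\big(v^{(i)*}+z^{(i)*}\big).
\]
Since $\sum_i\|z^{(i)*}\|_2^2\le Z^2$, Young's inequality shows that
\begin{equation}\label{eq:square}
\Big(\sum_\ell\|\Delta u^{(\ell)}\|_2^2\Big)^{1/2}\lesssim V+Z .
\end{equation}
Now bound $z$ by Lemma~\ref{lem:error}, where $\|\Omega\|_\Car\lesssim\delta$ by~\eqref{eq:size}. We use Lemma~\ref{lem:Carleson}(b), then Lemma~\ref{lem:Carleson}(a), \eqref{eq:maximal} and~\eqref{eq:square}:
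\[
Z\lesssim\delta\Big(\sum_\ell\big(\|\Delta u^{(\ell)}\|_2^2+\|v^{(\ell)}\|_2^2+\|\Omega^{(\ell)}u^{(\ell)*}\|_2^2\big)\Big)^{1/2}\lesssim\delta(V+Z).
\]
For small $\delta_0$ the claim follows. Consequently,
\begin{equation}\label{eq:ambient}
\|f-\widetilde f\|_2=\|g-\widetilde g\|_2+O(\delta V)\asymp V .
\end{equation}

It remains to pass to intrinsic quantities. By~\eqref{eq:ops}, $|\PT d^{(\ell)}-d^{(\ell)}|\lesssim|d^{(\ell)}||u^{(\ell)}|$. By Lemma~\ref{lem:Carleson}(a) and~\eqref{eq:maximal}, the squared $L^2$ norms of these errors sum to $O(\delta^2V^2)$. Since $\rho(p,q)\asymp|p-q|$, we obtain $\dist(P,\widetilde P)\asymp V$, and~\eqref{eq:stability} follows.

In the orthonormal case $\|g-\widetilde g\|_2=V$. Moreover, $c^{(\ell_0)}=A_{\ell_0}f+O(\delta^2)$ by~\eqref{eq:split} and Lemma~\ref{lem:Carleson}(c). So $\rho(f,\widetilde f)\le\delta$ implies $|u^{(\ell_0)}|\lesssim\delta$. Replacing Euclidean distances by $\rho$, for the limits and for the coarsest points, then costs only a factor $1+O(\delta)$.
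\end{proof}

\subsection{Existence of the forward transform}

Each decimation can multiply the distances between neighbors by a constant factor. It is therefore not obvious that the analysis can be iterated through many levels. The next theorem shows that small mean oscillation is enough.

\begin{theorem}\label{thm:analysis}
There is $\delta_1>0$ such that every measurable $f\colon\T^n\to\M$ with $\|f\|_\osc\le\delta\le\delta_1$ is the limit of exactly one pyramid $P(f)$ with base $\ell_0$ and size at most $\delta_0$.

More precisely, let $J\ge\ell_0$, and let $c_J$ be an $\M$-valued sequence of level $J$ with $|c_J-\E_Jf|\le\delta$. Then the analysis of $c_J$ is defined down to level $\ell_0$. Together with zero details at the levels $\ell\ge J$, it gives a pyramid $P_J$ of size $O(\delta)$. If $c_J\to f$ in $L^2$ as $J\to\infty$, then $P_J$ converges to $P(f)$.
\end{theorem}
\begin{proof}
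Sequences $c_J$ with all these properties exist. Take the nearest points of $\M$ to the entries of $\E_Jf$, and note that $|c_J-\E_Jf|\le|f-\E_Jf|$ pointwise.

By Lemma~\ref{lem:BMO}, $\|\Delta c_J\|_\infty\lesssim\delta$. So $c_J$ and zero details form a pyramid with base $J$. Call its limit $f_J$. Take norms in~\eqref{eq:omega} with $x=0$, sum over $\ell$, and absorb the quadratic term. This gives $\sum_{\ell\ge J}\|\omega^{(\ell)}\|_p\lesssim\|\Delta c_J\|_p$ for $p=2,\infty$. By~\eqref{eq:split} and~\eqref{eq:elementary},
\begin{equation}\label{eq:fJ}
\|f_J-I_Jc_J\|_p+\|f_J-c_J\|_p\lesssim\|\Delta c_J\|_p,\qquad p=2,\infty .
\end{equation}
Since $|c_J-A_Jf|\lesssim\delta$, we get $|f_J-I_JA_Jf|\lesssim\delta$. The function $I_JA_Jf$ is a partial sum of the wavelet series of $f$. Hence Lemma~\ref{lem:BMO} gives $\|f_J\|_\osc\lesssim\delta$ for the base $\ell_0$, and a fortiori for every higher base.

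We now extend the pyramid downwards. Suppose that it has been extended to a base $j>\ell_0$, with size at most $\delta_0$. Its limit is still $f_J$. By~\eqref{eq:size}, its size is in fact at most $C_1\delta$, where $C_1$ does not depend on $j$ or $J$. For small $\delta_1$ we can apply $\cW$ once more, and the new state has $\omega^{(j-1)}\lesssim C_1\delta$. The pyramid with base $j-1$ thus has size at most $C_2C_1\delta$, which is at most $\delta_0$ for small $\delta_1$. This closes the induction and produces $P_J$.

If $c_J\to f$ in $L^2$, then $\|\Delta c_J\|_2\to0$ by the continuity of translations. So $f_J\to f$ by~\eqref{eq:fJ}. By~\eqref{eq:ambient}, the coarsest points and the details of $P_J$ form a Cauchy sequence in the norm $V$. Since $\cV$ is continuous, their limits define a pyramid $P$ of size $O(\delta)$. Applying~\eqref{eq:ambient} to $P_J$ and $P$ shows that the limit of $P$ is $f$. Uniqueness also follows from~\eqref{eq:ambient}.
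\end{proof}

The construction shows that each entry of $P(f)$ of level $\ell$ depends only on the values of $f$ within distance $O(2^{-\ell})$ of its cube. It also shows that the pyramids of $f$ with different bases agree on their common levels. By uniqueness, $P(f)$ does not depend on the embedding.

\begin{remark}
For finite data $c_J$, take $f=c_J$. The discrete transform is then defined whenever $\|c_J\|_\osc\le\delta_1$. Theorem~\ref{thm:stability}, applied with the bases $J$ and $\ell_0$, gives $\|\rho(c_J,\widetilde c_J)\|_2\asymp\dist(P_J,\widetilde P_J)$ uniformly in $J$. For a suitable base, this covers the samples of any continuous map perturbed by arbitrary noise of a fixed small amplitude, although the details of such data need not decay.
\end{remark}


\section{Coefficient decay and smoothness}\label{sec:decay}

The error $E$ in~\eqref{eq:split} is only of second order, so higher smoothness requires a finer comparison with the linear transform. Put $K=\lceil r\rceil\le N$ and
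\[
\theta_k=\min(k/r,1),\qquad\eta=\min(\theta_1,\,K/r-1)>0,\qquad H(c)=\sum_{k=1}^K|\Delta^kc|^{1/\theta_k}.
\]
For uniformly bounded sequences, $H(c)\lesssim|\Delta c|^*$ and $|\Delta^\beta c|\lesssim(H(c)^*)^{\theta_{|\beta|}}$ for each $\beta\ne0$.

\subsection{Local rules}

\begin{defin}
A \emph{rule} is a smooth map $G$ from a neighborhood of the diagonal of $\M^\Gamma$ to a Euclidean space, where $\Gamma\subset\Z^n$ is a finite cube. It acts on sequences by $(Gc)_i=G((c_{i+i'})_{i'\in\Gamma})$, and we write $G[c]=(Gc)_0$. The rule has \emph{order} $\kappa\in\mathbb N$ if $G[F(h\cdot)]=O(h^\kappa)$ for every smooth $\M$-valued $F$ defined near $0$. It is \emph{quadratic} if it vanishes on the diagonal together with its differential.
\end{defin}

Quadratic rules have order $2$. A \emph{smooth family} is a map $F_h(t)$ that is smooth in $(h,t)$ near $(0,0)$. All estimates for rules below refer to sequences with $\Delta_\M(c)$ small enough.

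\begin{lemma}\label{lem:rules}
Let $G$ be a rule of order $\kappa$.
\begin{enumerate}
\item[(a)] There is a functional $G_\kappa$ such that $G[F_h(h\cdot)]=h^\kappa G_\kappa(F_0)+O(h^{\kappa+1})$ for every smooth family, and $G_\kappa(F(2\,\cdot))=2^\kappa G_\kappa(F)$.
\item[(b)] If $\kappa\ge K$, then $|Gc|\lesssim H(c)^*$.
\item[(c)] If $G$ is quadratic, $1\le k\le K$ and $\kappa\ge\min(k+1,K)$, then $|Gc|\lesssim(H(c)^*)^{\theta_k+\eta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $G$ by applying $\Pi$ to each argument. The extension has order $\kappa$ for all smooth $\R^m$-valued maps with values near $\M$. As linear coordinates, take the value $x$ at the lowest corner of $\Gamma$ and the differences $\xi_\beta=\Delta^\beta c$, $\beta\ne0$, at that corner. Give the components of $\xi_\beta$ the weight $|\beta|$. Taylor's formula in $\xi$ reads
\[
G=\sum_{\deg\xi^\mu\le\kappa}G^\mu(x)\,\xi^\mu+O(|\xi|^{\kappa+1}).
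\]
For $c=F_h(h\cdot)$ we have $x=F_0(0)+O(h)$ and $\xi_\beta=h^{|\beta|}\partial^\beta F_0(0)+O(h^{|\beta|+1})$. The value and the derivatives of $F_0$ at $0$ are arbitrary. By induction on the weight, the coefficients of all monomials of weight less than $\kappa$ vanish identically. The monomials of weight $\kappa$ then give~(a).

It follows that $|Gc|$ is bounded by a finite sum of products $C|\xi_{\beta_1}|\cdots|\xi_{\beta_j}|$ of weight at least $\kappa$. If $G$ is quadratic, each product has at least two factors. If all $|\beta_i|<r$, the product is $O((H(c)^*)^{\kappa/r})$. Otherwise it is $O(H(c)^*)$, and it is $O((H(c)^*)^{1+\theta_1})$ when there is a second factor. Since $K>r$, this proves (b). In (c), both $\kappa/r$ and $1+\theta_1$ are at least $\theta_k+\eta$.
\end{proof}

Decimation uses a single formula at all indices, so it maps smooth samples to smooth samples:
\begin{equation}\label{eq:Ysmooth}
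\cY F(h\cdot)=F_h(2h\cdot),\qquad\text{where}\quad F_h(t)=(\cY F(t+h\cdot))_0,\quad F_0=F .
\end{equation}
Combined with perfect reconstruction, this turns the vanishing moments into proximity inequalities of every order up to $K$.

\begin{lemma}\label{lem:highprox}
For $1\le k\le K$, we have $|\Delta^k(\cT c-Sc)|\lesssim(H(c)^*)^{\theta_k+\eta}$.
\end{lemma}
\begin{proof}
Fix $|\beta|=k$ and $\epsilon\in\{0,1\}^n$. The rule $G[c]=(\Delta^\beta(\cT c-Sc))_\epsilon$ is quadratic by~\eqref{eq:proximity}. By Lemma~\ref{lem:rules}(c), it suffices to show that it has order $\min(k+1,K)$.

Let $c=\cY F(h\cdot)=F_h(2h\cdot)$. Theorem~\ref{thm:bank}(i) and (iv) give $\cT c=F(h\cdot)+O(h^N)$ at each fixed index. Suppose that $k<K$. Then $\Delta^\beta\cT c=h^k\partial^\beta F(0)+O(h^{k+1})$. The same expansion holds for $\Delta^\beta Sc$, as we see by replacing $F_h$ with its Taylor polynomial of degree $k$ and using~\eqref{eq:Spoly}. If $k=K$, the Taylor polynomial of degree $K-1$ shows in the same way that both terms are $O(h^K)$. Thus $G[F_h(2h\cdot)]=O(h^{\min(k+1,K)})$.

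If $G$ has order $\kappa<\min(k+1,K)$, Lemma~\ref{lem:rules}(a) now gives $G_\kappa(F)=0$ for all $F$. So $G$ has order $\kappa+1$, and we conclude by induction.
\end{proof}

The next lemma gives a local change of variables that makes the decimation linear to high order. Its proof is a form of Richardson extrapolation.

\begin{lemma}\label{lem:Psi}
There is an $\R^m$-valued rule $\Psi$ such that $\Psi-\id$ is quadratic and, for $1\le k\le K$,
\begin{gather}
|D\Psi c-\Psi\cY c|\lesssim(H(c)^*)^{1+\eta},\label{eq:conjugacy}\\
|\Delta^k(\Psi c-c)|\lesssim(H(c)^*)^{\theta_k+\eta},\qquad|Q\Psi c|+|\cZ c|\lesssim H(c)^* .\label{eq:Psibounds}
\end{gather}
\end{lemma}
\begin{proof}
Whenever $\Psi-\id$ is quadratic, so is the residual $G[c]=(D\Psi c-\Psi\cY c)_0$, by~\eqref{eq:proximity}. Start with $\Psi=\id$. If $G$ has order $\kappa$, replace $\Psi$ by $\Psi+G/(2^\kappa-1)$. The new residual is
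\[
G[c]+\frac{(DGc)_0-G[\cY c]}{2^\kappa-1}.
\]
Let $c=F(h\cdot)$. Lemma~\ref{lem:rules}(a), applied to the families $F(hi+\cdot)$, and $\sum_i\gamma_i=1$ give $(DGc)_0=h^\kappa G_\kappa(F)+O(h^{\kappa+1})$. By~\eqref{eq:Ysmooth}, $G[\cY c]=2^\kappa h^\kappa G_\kappa(F)+O(h^{\kappa+1})$. So the new residual has order $\kappa+1$. After finitely many steps it has order $K$, and Lemma~\ref{lem:rules}(c) with $k=K$ gives~\eqref{eq:conjugacy}.

The sequence $\Psi F(h\cdot)$ consists of samples of the smooth family $\Psi[F(t+h\cdot)]$, which equals $F(t)$ at $h=0$. Hence the quadratic rule $\Delta^\beta(\Psi-\id)$ has order $|\beta|+1$, and $(Q\Psi c)_0$ is a rule of order $N$. So is $(\cZ c)_0$, by Theorem~\ref{thm:bank}(iv). Lemma~\ref{lem:rules}(b) and (c) give~\eqref{eq:Psibounds}.
\end{proof}

\subsection{Characterization of smoothness}

For $0<p,q\le\infty$, define
\[
\|x\|_{b^s_{p,q}}=\Big(\sum_{\ell\ge\ell_0}2^{\ell sq}\|x^{(\ell)}\|_p^q\Big)^{1/q},\qquad
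\|x\|_{f^s_{p,q}}=\Big\|\Big(\sum_{\ell\ge\ell_0}2^{\ell sq}|x^{(\ell)}|^q\Big)^{1/q}\Big\|_p ,
\]
with the usual change for $q=\infty$. We call the following spaces \emph{admissible}:
\begin{itemize}
\item $b^s_{p,q}$ with $n(1/p-1)_+<s<r$;
\item $f^s_{p,q}$ with $p<\infty$ and $n(1/\min(p,q)-1)_+<s<r$;
\item the families for which the numbers $2^{-n\ell/2}|x^{(\ell)}_i|$, with $i$ in one period, lie in weak $\ell^\tau$, where $1/\tau=s/n+1/2$ and $0<s<r$.
\end{itemize}
In the last item, $\ell^\tau$ in place of weak $\ell^\tau$ would give $b^s_{\tau,\tau}$. The linear theory~\cite{Cohen,FJ,Kyriazis} states that, for admissible parameters, a bounded function belongs to the Besov space $B^s_{p,q}$ or the Triebel--Lizorkin space $F^s_{p,q}$ if and only if its coefficients $w$ belong to $b^s_{p,q}$ or $f^s_{p,q}$, respectively. As usual, a map into $\M\subset\R^m$ is said to lie in such a space if its components do.

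Given an admissible space $\cX$, fix $\sigma\in(s,r)$. On nonnegative families, define the positive linear operator
\[
(\cA x)^{(\ell)}=\sum_{\ell_0\le i\le\ell}2^{-\sigma(\ell-i)}x^{(i)*}+\sum_{i>\ell}(\E_\ell x^{(i)})^* .
\]
It is almost diagonal in the sense of~\cite{FJ}, and it is bounded on $\cX$. For $b^s_{p,q}$, this follows from $\|\E_\ell x^{(i)}\|_p\le2^{n(i-\ell)(1/p-1)_+}\|x^{(i)}\|_p$. For $f^s_{p,q}$, choose $a\le1$ with $a<\min(p,q)$ and $n(1/a-1)<s$. Then use the Fefferman--Stein inequality and the bound $(\E_\ell x^{(i)})^*\lesssim2^{n(i-\ell)(1/a-1)}(\Max|x^{(i)}|^a)^{1/a}$ for $i\ge\ell$. For weak $\ell^\tau$, interpolate between two nearby values of $\tau$.

Let $P$ be a pyramid with limit $f$. Denote by $b^{(\ell)}=A_\ell f$ and $w^{(\ell)}=Qb^{(\ell+1)}$ the linear coefficients of $f$ as an $\R^m$-valued function. Let $d^+$ be the family $|d^{(\ell)}|$ with $|\Delta c^{(\ell_0)}|$ added at level $\ell_0$. Likewise, let $w^+$ be the family $|w^{(\ell)}|$ with $|\Delta b^{(\ell_0)}|$ added at level $\ell_0$.

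\begin{theorem}\label{thm:transfer}
For every admissible space $\cX$ there is $\delta_\cX>0$ such that every pyramid of size at most $\delta_\cX$ satisfies
\[
\|d^+\|_\cX\asymp\|w^+\|_\cX .
\]
In particular, if one side is finite, then so is the other.
\end{theorem}
\begin{proof}
Let $\delta=\size(P)$. Write $H^{(\ell)}=H(c^{(\ell)})$ and $H_b^{(\ell)}=H(b^{(\ell)})$. By~\eqref{eq:size}, $H^{(\ell)}\lesssim\delta$.

\emph{Step 1: from coarse to fine levels.} We have $Rd+e=(\cT c-Sc)+(\cV(c,d)-\cV(c,0))$, and the last bracket is $O(d^*)$. Thus~\eqref{eq:Duhamel} and Lemmas~\ref{lem:differences} and~\ref{lem:highprox} give, for $1\le k\le K$,
\[
|\Delta^kc^{(\ell)}|\lesssim2^{-r\theta_k(\ell-\ell_0)}|\Delta c^{(\ell_0)}|^*+\sum_{i<\ell}2^{-r\theta_k(\ell-i)}\Big(d^{(i)*}+(H^{(i)*})^{\theta_k+\eta}\Big).
\]
Raise this to the power $1/\theta_k\ge1$. Since $\sigma<r$, H\"older's inequality gives
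$(\sum_{j\ge0}2^{-r\theta_kj}a_j)^{1/\theta_k}\lesssim\sum_{j\ge0}2^{-\sigma j}a_j^{1/\theta_k}$ for $a_j\ge0$. As $d^+$ is bounded, we obtain
\begin{equation}\label{eq:Hd}
H^{(\ell)}\lesssim(\cA d^+)^{(\ell)}+\delta^\eta\sum_{i<\ell}2^{-\sigma(\ell-i)}H^{(i)*}.
\end{equation}
The same argument for the linear recursion $b^{(\ell+1)}=Sb^{(\ell)}+Rw^{(\ell)}$ gives
\begin{equation}\label{eq:Hb}
H_b\lesssim\cA w^+ .
\end{equation}

\emph{Step 2: from fine to coarse levels.} Put $y^{(\ell)}=b^{(\ell)}-\Psi c^{(\ell)}$. These sequences are uniformly bounded. They tend to $0$ in $L^2$, because $b^{(\ell)}$ and $c^{(\ell)}$ both tend to $f$, and $|\Psi c-c|\lesssim(|\Delta c|^*)^2$. They satisfy
\[
y^{(\ell)}=Dy^{(\ell+1)}+(D\Psi-\Psi\cY)c^{(\ell+1)} .
\]
For $x$ of level $i\ge\ell$, we have $|D^{i-\ell}x|=|A_\ell I_ix|\lesssim(\E_\ell|x|)^*$. Iterating the recursion and using~\eqref{eq:conjugacy}, we get
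\begin{equation}\label{eq:y}
y^{(\ell)*}\lesssim\delta^\eta\sum_{i>\ell}(\E_\ell H^{(i)})^* .
\end{equation}
Recall that $d^{(\ell)}=\cZ c^{(\ell+1)}$ and $w^{(\ell)}=Q\Psi c^{(\ell+1)}+Qy^{(\ell+1)}$. So~\eqref{eq:Psibounds} and~\eqref{eq:y} imply
\begin{equation}\label{eq:byH}
|d|+|w|\lesssim\cA H,\qquad|\Delta(b^{(\ell_0)}-c^{(\ell_0)})|\lesssim\delta|\Delta c^{(\ell_0)}|^*+(\cA H)^{(\ell_0)} .
\end{equation}

\emph{Step 3: the bound for $w^+$.} Truncate $H$ to finitely many levels, so that its norm is finite, and take norms in~\eqref{eq:Hd}. For small $\delta$ the last term is absorbed. Removing the truncation gives $\|H\|_\cX\lesssim\|d^+\|_\cX$. Then~\eqref{eq:byH} gives $\|w^+\|_\cX\lesssim\|d^+\|_\cX$.

\emph{Step 4: the bound for $d^+$.} Suppose that $w^+\in\cX$. At each level, $c=b-(\Psi c-c)-y$. Take differences of order $k$ and raise them to the power $1/\theta_k$. By~\eqref{eq:Psibounds}, \eqref{eq:Hb}, \eqref{eq:y} and the boundedness of $y$,
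\begin{equation}\label{eq:Hw}
H\le C\cA w^++C\delta^\eta\cA H .
\end{equation}
Here the last term involves all finer levels, so we cannot absorb it without some a priori decay of $H$.

Since $w$ is bounded and lies in $\cX$, we have $\|w^{(\ell)}\|_2=O(2^{-\varepsilon\ell})$ for some $\varepsilon\in(0,\min(1,\sigma))$ that depends only on $\cX$. Indeed, $\|w^{(\ell)}\|_p=O(2^{-s\ell})$ allows any $\varepsilon\le s\min(1,p/2)$, and weak $\ell^\tau$ is contained in $\ell^{\tau'}$ for $\tau<\tau'<2$. The implied constants in this paragraph may depend on $f$ and $\ell_0$. Summing the wavelet series gives $\|f(\cdot+t)-f\|_2=O(|t|^\varepsilon)$. Now apply~\eqref{eq:ambient}, with base $\ell$, to the pyramid and its translate by one cube of level $\ell$. This yields $\|\Delta c^{(\ell)}\|_2=O(2^{-\varepsilon\ell})$, so $H\in b^\varepsilon_{2,\infty}$.

The operator $\cA$ is bounded on $b^\varepsilon_{2,\infty}$. So for $\delta$ below a threshold that depends only on $\cX$, we have $(C\delta^\eta\cA)^jH\to0$ entrywise as $j\to\infty$. Iterating~\eqref{eq:Hw} therefore gives
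\[
H\le\sum_{j\ge0}(C\delta^\eta\cA)^jC\cA w^+ .
\]
For small $\delta$ the series converges in $\cX$, and $\|H\|_\cX\lesssim\|w^+\|_\cX$. Finally, we use~\eqref{eq:byH} and absorb the single-level term $\delta|\Delta c^{(\ell_0)}|^*$. This gives $\|d^+\|_\cX\lesssim\|w^+\|_\cX$.
\end{proof}

For continuous maps and critical Sobolev maps, no smallness assumption remains.

\begin{coro}\label{cor:Besov}
Let $f\colon\T^n\to\M$ belong to VMO, and let $d$ be the details of $P(f)$ for any base with $\|f\|_\osc\le\delta_1$. Then, for all admissible parameters,
\[
f\in B^s_{p,q}\iff d\in b^s_{p,q},\qquad f\in F^s_{p,q}\iff d\in f^s_{p,q}.
\]
In particular, for $1<p<\infty$ and an integer $0<k<r$, we have $f\in W^{k,p}$ if and only if $(\sum_\ell4^{k\ell}|d^{(\ell)}|^2)^{1/2}\in L^p$. The equivalences also hold for maps outside VMO if $\|f\|_\osc$ is below a constant that depends on the parameters.
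\end{coro}
\begin{proof}
Raising the base removes only finitely many details. By~\eqref{eq:size}, for a VMO map it makes the size as small as we wish. Now apply Theorem~\ref{thm:transfer} and the linear characterizations, and recall that $W^{k,p}=F^k_{p,2}$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:stability}, \ref{thm:analysis} and~\ref{thm:transfer} also apply to the pyramids of maps with values in a fixed bounded subset of a complete manifold, such as the positive definite matrices. Indeed, a large ball around this set is isometric to an open subset of a closed manifold. Moreover, $c^{(\ell)}=A_\ell f+O(\delta^2)$ shows that the pyramid stays within $O(\delta)$ of the range of $f$.
\end{remark}


\section{Application to compression}

Let $\|f\|_\osc\le\delta_1$. Denote by $a_1\ge a_2\ge\cdots$ the decreasing rearrangement of the numbers $2^{-n\ell/2}|d^{(\ell)}_i|$ of $P(f)$, with $i$ in one period. \emph{Thresholding} keeps $c^{(\ell_0)}$ and the $\mu$ details that are largest in this sense, and sets the others to zero. During synthesis, each retained detail is parallel transported to its new base point. By Theorem~\ref{thm:synthesis} with $x=|d|$, this process is well defined and has a limit $f_\mu$.

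We compare it with the best possible choice. Let $\sigma_\mu(f)$ be the infimum of $\|\rho(f,\widetilde f)\|_2$ over the limits $\widetilde f$ of all pyramids with base $\ell_0$, size at most $\delta_0$ and at most $\mu$ nonzero details.

\begin{theorem}\label{thm:compression}
For every $\mu\ge0$,
\[
\|\rho(f,f_\mu)\|_2\asymp\sigma_\mu(f)\asymp\Big(\sum_{j>\mu}a_j^2\Big)^{1/2}.
\]
\end{theorem}
\begin{proof}
Use the same geodesics in $\dist$ as in the thresholding. The squared distance between $P(f)$ and the thresholded pyramid is then exactly $\sum_{j>\mu}a_j^2$. Parallel transport preserves norms, so every pyramid with at most $\mu$ nonzero details is at least this far from $P(f)$. Now apply Theorem~\ref{thm:stability}.
\end{proof}

\begin{coro}\label{cor:rates}
Suppose in addition that $f$ is in VMO, or that $\|f\|_\osc$ is small enough for the space in question.
\begin{enumerate}
\item[(i)] Let $0<s<r$ and $1/\tau=s/n+1/2$. Then $f\in B^s_{\tau,\tau}$ if and only if $\sum_{\mu\ge1}\mu^{-1}(\mu^{s/n}\sigma_\mu(f))^\tau<\infty$.
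\item[(ii)] Let $n=2$, and use tensor-product Daubechies wavelets with $r>1$. If $f$ has bounded variation, then $\|\rho(f,f_\mu)\|_2=O(\mu^{-1/2})$.
\end{enumerate}
\end{coro}
\begin{proof}
By Theorem~\ref{thm:compression} and the classical description of $\ell^\tau$ by $\ell^2$ tails~\cite{DeVore}, the series in (i) converges if and only if $(a_j)\in\ell^\tau$. This means $d\in b^s_{\tau,\tau}$, so (i) follows from Corollary~\ref{cor:Besov}.

The orthonormal wavelet coefficients of a function of bounded variation in two variables lie in weak $\ell^1$, see~\cite{CDDD,CDPX}. This space is admissible, with $s=1$. Theorem~\ref{thm:transfer} gives $a_j=O(1/j)$, and (ii) follows from Theorem~\ref{thm:compression}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:bank} needs no regularity, whereas the later results assume a H\"older continuous $\varphi$ and a bounded $\widetilde\varphi$. They allow jumps only up to a size that depends on the manifold and the wavelet. On a closed manifold of positive dimension, some restriction on the data is unavoidable. The sequences of a given level form a compact space and the states do not, so no continuous analysis map is a bijection between them. On Cartan--Hadamard manifolds the transform is defined for all data, and we leave open whether Corollary~\ref{cor:rates} holds there for jumps of arbitrary size.
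\end{remark}

\end{document}
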